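\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator\E{E}
\let\P\relax
\DeclareMathOperator\P{P}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\av}{{\bf a}}
\newcommand{\ev}{{\bf e}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\uv}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}
\newcommand{\Xv}{{\bf X}}
\newcommand{\xh}{\hat{\bf x}}
\newcommand{\xb}{\bar{\bf x}}
\newcommand{\lv}{\boldsymbol{\lambda}}
\newcommand{\ex}{{\rm e}}
\newcommand{\e}{\epsilon}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
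\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\LARGE \bf Minimum Complexity Pursuit Is Within a Factor of Two\\ of Every Algorithm on Every Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal compressed sensing recovers a signal of unknown structure by searching for the simplest explanation of its measurements. Existing guarantees bound the error of this rule in terms of the complexity of the signal. They leave two questions open. How does the rule compare with an algorithm designed for the signal at hand? And what exactly is its error? We answer both for Gaussian measurements in Gaussian noise. For every signal in $[0,1]^n$, the mean square error of Lagrangian minimum complexity pursuit (MCP) from $d$ measurements is at most twice that of any algorithm, up to a term that vanishes when $\log n$ and the length of the algorithm are $o(\sqrt d)$. The factor two is exact for every signal and most $d$, and averaging several MCP solutions reduces it to one. For stationary sources, Kolmogorov complexity can be replaced by any universal code, such as the empirical entropy. This proves, up to $o(n)$ additional measurements, the conjecture of Zhu, Baron and Duarte that universal MAP estimation attains twice the minimum mean square error. We also show that no estimator can dispense with the additional measurements.
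\end{abstract}

\section{Introduction}\label{sec:intro}

A compressed sensing (CS) algorithm is usually built for one kind of structure, such as sparsity, low rank or a given prior. Jalali, Maleki and Baraniuk \cite{JMB} asked whether a single algorithm can exploit all kinds of structure. Their proposal, {\em minimum complexity pursuit} (MCP), returns the signal of least Kolmogorov complexity that fits the measurements. They proved that it succeeds once the number of measurements exceeds a constant multiple of the complexity of the signal.

In data compression, universality means more than this: a universal code performs asymptotically as well as a code designed for the source. The corresponding question in CS is how much accuracy Occam's razor gives up to an algorithm that knows the structure. For denoising, Donoho \cite{Donoho} found that the minimum complexity estimate behaves like a sample from the posterior, so that its error is twice the minimum mean square error (MMSE). Baron \cite{Baron} asked whether the same is true in CS, and Zhu, Baron and Duarte \cite[Conjecture~1]{ZBD} conjectured that twice the MMSE is an upper bound for every stationary ergodic source.

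In this paper we show that the factor two requires no source model at all. On {\em each individual signal}, the error of MCP is asymptotically at most twice that of {\em each algorithm}. The signal need not be simple, and the number of measurements need not suffice for accurate recovery. We then determine the error of MCP on each signal: for most numbers of measurements it equals twice the error of the best short program, chosen in hindsight. Averaging $L$ solutions of MCP lowers the factor to $1+1/L$. Finally, for stationary sources we obtain the same factors with computable measures of complexity, and we identify the form in which the conjecture of \cite{ZBD} is true.

Sections \ref{sec:back} and \ref{sec:problem} fix the notation and the problem. Section \ref{sec:contrib} states the results for individual signals, and Section \ref{sec:stat} those for stationary sources. Section \ref{sec:related} discusses earlier work. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:concl} closes with open questions.

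\section{Background}\label{sec:back}

\subsection{Notation}

For $\uv,\vv\in\mathbb{R}^n$ we use the normalized quantities $\langle\uv,\vv\rangle\triangleq\uv^T\vv/n$ and $\|\uv\|^2\triangleq\langle\uv,\uv\rangle$, so that $[0,1]^n$ has diameter one. The Euclidean norm is $\|\cdot\|_2$. Let $\Uc$ be the set of rational vectors in $[0,1]^n$, and let $\Gc_m\triangleq\{0,2^{-m},\ldots,1\}^n$. The density of $\Nc(0,\nu)$ is $\varphi_\nu$. Logarithms, entropies and mutual informations are in base $\ex$, while program lengths are in bits. The positive constants $c$ and $C$ depend only on the universal machine and may change from line to line. The constant $C_\sigma$ may also depend on the noise level $\sigma$.

\subsection{Kolmogorov complexity}

Fix an optimal prefix machine \cite{LV}. Every program is given the dimension $n$ and the noise variance $\sigma^2$, a positive rational number, for free. For $\uv\in\Uc$, $K(\uv)$ is the length of the shortest program that prints $\uv$ and halts. For a finite list $z$ of real numbers, $K(\uv\,|\,z)$ is defined in the same way, except that the program may ask for $\lfloor 2^jz_i\rfloor$ for any $i$ and $j$. A query beyond the end of the list never returns. Thus $K(\uv\,|\,z)$ cannot increase when the list is extended, and $\sum_{\uv}2^{-K(\uv|z)}\le1$ for every $z$.

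A function $g\geq0$ on a Euclidean space is {\em enumerable from $\tau$ bits} if a program of length $\tau$ lists nonnegative step functions that increase pointwise to $g$. Here a step function takes rational values on finitely many half-open dyadic boxes and vanishes elsewhere. Nonnegative computable continuous functions are enumerable, and so are the constant $2^{-K(\uv)}$ and the function $z\mapsto2^{-K(\uv|z)}$, uniformly in $\uv$. Products and effective countable sums preserve enumerability. If $g$ is enumerable and $h$ is computable and continuous, then $\{g>h\}$ is the union of a computable list of dyadic boxes. Its probability under a computable distribution can therefore be approximated from below.

\section{Problem statement}\label{sec:problem}

\subsection{Measurements and competing algorithms}

The signal $\xv\in[0,1]^n$ is fixed and arbitrary. We observe
\[
y_i=\av_i^T\xv+w_i,\qquad i=1,2,\ldots,
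\]
where the $\av_i\sim\Nc(0,I_n/n)$ and $w_i\sim\Nc(0,\sigma^2)$ are independent. Let $Z_i\triangleq(\av_i,y_i)$. To allow randomized algorithms, let $Z_0$ be an independent seed, uniform on $[0,1]$. The data after $d$ measurements are $Z^d\triangleq(Z_0,\ldots,Z_d)$, and in matrix form $\yv=A\xv+\wv$. When the signal is $\uv$, the law $\P_\uv$ of $Z^d$ has density
\[
p_\uv(z^d)=\prod_{i=1}^d\varphi_{\sigma^2}(y_i-\av_i^T\uv)
\]
with respect to the product $\mu$ of the law of $(Z_0,A)$ and Lebesgue measure for $\yv$. We also write $p_\uv$ for the product over a subset of the measurements. A {\em subdensity} is a function $g\ge0$ with $\int g\,d\mu\le1$.

An {\em algorithm} $f$ is a program that is given $d$, queries $Z^d$, and almost surely halts with an output $f(Z^d)\in\Uc$. Its length is $|f|$. There is no limit on its running time, and it may be tailored to $\xv$.

\subsection{Minimum complexity pursuit}

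We study MCP in the Lagrangian form of \cite{Baron,ZBD}:
\begin{equation}\label{eq:mcp}
\xh_d\triangleq\argmin_{\uv\in\Uc}\Psi_d(\uv),\qquad
\Psi_d(\uv)\triangleq K(\uv)\log2+\frac{1}{2\sigma^2}\sum_{i=1}^d(y_i-\av_i^T\uv)^2.
\end{equation}
Ties are broken by any measurable rule. This estimator needs neither a quantization level nor a bound on the complexity of $\xv$. The constrained form of \cite{JMB} is treated in Section \ref{sec:disc}.

For a failure probability $\e\in(0,1/2]$, our bounds involve the overhead
\[
\Lambda\triangleq\log\frac{nd\,\log(\ex+1/\sigma)}{\e}.
\]

\section{Our contributions}\label{sec:contrib}

\subsection{Comparison with an arbitrary algorithm}

The first theorem compares MCP with every vector that a short program can compute from all but $k$ of the measurements.

\begin{theorem}\label{thm:main}
Let $\xv\in[0,1]^n$ and $1\le k\le d$. With probability at least $1-\e$, every $\vv\in\Uc$ with
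\[
\theta\triangleq\frac{K(\vv\,|\,Z^{d-k})+\Lambda}{k}\le c
\]
satisfies
\begin{align}
\big|\,\|\xh_d-\vv\|^2-\|\xv-\vv\|^2\big|&\le C(\sigma^2+\|\xv-\vv\|^2)\sqrt\theta,\label{eq:dist}\\
\|\xh_d-\xv\|^2&\le2\|\xv-\vv\|^2+C(\sigma^2+\|\xv-\vv\|^2)\sqrt\theta.\label{eq:two}
\end{align}
On the same event, $\xh_d$ may be replaced by any $\uv\in\Uc$ if $\Psi_d(\uv)-\Psi_d(\xh_d)$ is added to the numerator of $\theta$.
\end{theorem}

The proof is given in Section \ref{sec:pfmain}. The constants do not depend on $\sigma$, and $\Lambda$ grows only as $\log\log(1/\sigma)$, so the theorem covers nearly noiseless measurements. Whenever some algorithm $f$ recovers $\xv$ with squared error $O(\sigma^2)$, MCP does so with $O(|f|+\Lambda)$ more measurements.

All squared distances are at most one. Hence \eqref{eq:dist} and \eqref{eq:two} hold for {\em all} $\theta$ if the remainder is replaced by $C_\sigma\sqrt\theta$. We call this the {\em additive form} of the bounds. At a fixed noise level it lets us give the competitor all $d$ measurements.

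\begin{corollary}\label{cor:same}
For every $\xv\in[0,1]^n$, every $d$ and every algorithm $f$, with $\tau\triangleq|f|+\log(2nd)$,
\[
\E\|\xh_d-\xv\|^2\le2\E\|f(Z^d)-\xv\|^2+C_\sigma(\tau^2/d)^{1/6}.
\]
\end{corollary}
{\em Proof:} We may assume that $\tau^2\le cd$. Let $k=\lceil(\tau d)^{1/3}\rceil$ and $\e=1/(2d)$. Lemma \ref{lem:amp} below produces from $Z^{d-k}$ synthetic data $\tilde Z^d$ whose law is within total variation $C_\sigma k/\sqrt d$ of that of $Z^d$. Whenever $\vv=f(\tilde Z^d)$ is defined, $K(\vv\,|\,Z^{d-k})\le C\tau$. The additive form of \eqref{eq:two} gives the claim with remainder $C_\sigma(\sqrt{\tau/k}+k/\sqrt d+\e)$. $\hfill\Box$

\subsection{The exact error of MCP}

Define the error of the best program of length $s$,
\[
D_s(d)\triangleq\min\{\|\xv-\vv\|^2:\ \vv\in\Uc,\ K(\vv\,|\,Z^d)\le s\}.
\]
The program is chosen with knowledge of both the signal and the data. This quantity plays the role of the MMSE for an individual signal.

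\begin{theorem}\label{thm:exact}
For every $\xv\in[0,1]^n$, every $N$ and every integer $s\ge C_\sigma\log(2nN)$,
\[
\frac1N\sum_{d=1}^N\E\Big|\,\|\xh_d-\xv\|^2-2D_s(d)\Big|\le C_\sigma(s/N)^{1/6}.
\]
\end{theorem}

The proof is given in Section \ref{sec:pfexact}. When $\log(nN)\ll s\ll N$, the error of MCP is therefore $2D_s(d)+o(1)$ for all but $o(N)$ values of $d\le N$, whatever the signal.

\subsection{Removing the factor two}

Given $L$ and $k$ with $Lk\le d$, run MCP on $L$ nested sets of measurements and average:
\begin{equation}\label{eq:avg}
\xb\triangleq\frac1L\sum_{j=0}^{L-1}\xh_{d-jk}.
\end{equation}

\begin{theorem}\label{thm:avg}
Let $\xv\in[0,1]^n$. With probability at least $1-\e$, every $\vv\in\Uc$ with $\theta\triangleq(K(\vv\,|\,Z^{d-Lk})+\Lambda)/k\le c$ satisfies
\[
\|\xb-\xv\|^2\le\Big(1+\frac1L\Big)\|\xv-\vv\|^2+C(\sigma^2+\|\xv-\vv\|^2)\sqrt\theta.
\]
\end{theorem}

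The proof is given in Section \ref{sec:pfavg}.

\begin{corollary}\label{cor:avg}
Let $d\ge C$, $L=\lceil d^{1/8}\rceil$ and $k=\lceil d^{1/4}\rceil$. For every $\xv\in[0,1]^n$ and every algorithm $f$,
\[
\E\|\xb-\xv\|^2\le\E\|f(Z^d)-\xv\|^2+C_\sigma d^{-1/8}\sqrt{|f|+\log(2nd)}.
\]
\end{corollary}
{\em Proof:} Repeat the proof of Corollary \ref{cor:same} with Theorem \ref{thm:avg}, synthesizing $Lk$ measurements. The remainder is at most $C_\sigma(1/L+\sqrt{\tau/k}+Lk/\sqrt d)$. $\hfill\Box$

\subsection{Other measurement matrices}

The exact error of MCP does not depend on the Gaussian form of the rows.

\begin{theorem}\label{thm:other}
Let the $\av_i$ be i.i.d.\ with $\E[\av_i\av_i^T]=I_n/n$ and $\E\exp((\av_i^T\uv)^2/B^2)\le2$ for all $\uv\in[-1,1]^n$. Assume that a fixed program computes the probability that $\av_i$ lies in a given dyadic box. Then the additive form of \eqref{eq:dist} and Theorem \ref{thm:exact} hold, with constants that also depend on $B$ and on that program.
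\end{theorem}

The proof is given in Section \ref{sec:pfother}. The theorem covers matrices with independent $\pm1/\sqrt n$ entries. It also covers the sampling of uniformly random coordinates, as in inpainting and matrix completion.

\subsection{Discussion}\label{sec:disc}

The factor two comes from the triangle with vertices $\xv$, $\xh_d$ and $\vv$. We show that no simply described code compresses the data much better than the two-part code of MCP. Consequently the data look as if $\xh_d$ had generated them. The residual of $\vv$ on the last $k$ measurements then estimates both $\|\xv-\vv\|$ and $\|\xh_d-\vv\|$, so these two sides are nearly equal. This alone would give a factor four. A second argument shows that the angle at $\vv$ is essentially not obtuse, which gives two.

The analysis of the constrained program under stochastic noise was left open in \cite[Section IV-F]{JMB}. Theorem \ref{thm:main} applies to it as well, when the search is over $\Uc$.

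\begin{corollary}\label{cor:rmcp}
Let $\check\xv$ minimize $K(\uv)$ over $\uv\in\Uc$ subject to $\|\yv-A\uv\|_2^2\le\sigma^2(d+C_0\sqrt{d\Lambda})$, for a suitable constant $C_0$. With probability at least $1-2\e$, the bounds \eqref{eq:dist} and \eqref{eq:two} hold for $\check\xv$, with $C_0\sqrt{d\Lambda}$ added to the numerator of $\theta$.
\end{corollary}
{\em Proof:} The claim is empty unless $\Lambda\le cd$. Apply Lemma \ref{lem:best} to $\sum_\uv2^{-K(\uv)}p_\uv\,T_d(\|\yv-A\uv\|_2^2/(d\sigma^2))$, which is a subdensity by Lemma \ref{lem:chi}. With probability at least $1-\e$ we obtain $|\,\|\yv-A\xh_d\|_2^2/\sigma^2-d\,|\le C_0\sqrt{d\Lambda}$. Then $\xh_d$ is feasible, so $K(\check\xv)\le K(\xh_d)$ and $\Psi_d(\check\xv)-\Psi_d(\xh_d)\le C_0\sqrt{d\Lambda}$. $\hfill\Box$

\section{Stationary sources and computable codes}\label{sec:stat}

Now let the signal $\Xv\in[0,1]^n$ be random and independent of the matrix, the noise and the seed. Define
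\[
\mmse_n(d)\triangleq\E\big\|\Xv-\E[\Xv\,|\,Z^d]\big\|^2.
\]
In our notation, the conjecture of \cite{ZBD} concerns a stationary ergodic source, a fixed $\sigma$, and $d/n\to\delta>0$. It states that \eqref{eq:mcp}, with a universal code length in place of $K$, has error at most $2\mmse_n(d)+o(1)$.\footnote{In \cite{ZBD} the entries of $A$ have variance $1/d$, which amounts to replacing $\sigma^2$ by $\sigma^2d/n$. The proof of Theorem \ref{thm:stat} is uniform over $\sigma$ in compact subsets of $(0,\infty)$, so it covers that normalization. We also confine the reproduction alphabet to a fixed interval that contains the values of the source, whereas its range grows slowly in \cite{ZBD}.}

If the law of $\Xv$ is computable, a program of fixed length approximates the posterior mean to within $1/n$. Corollary \ref{cor:same} then gives the conjectured bound for Kolmogorov complexity, even without stationarity. In this section we treat arbitrary stationary sources and general codes.

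Let $\Ac_n\subset[0,1]$ be finite alphabets whose Hausdorff distance to $[0,1]$ tends to zero. Let $\hat H_b(\uv)$ be the entropy of the empirical distribution of the first $\lfloor n/b\rfloor$ non-overlapping $b$-blocks of $\uv$.

\begin{definition}\label{def:univ}
Functions $\ell_n:\Ac_n^n\to\mathbb{R}$ form a {\em universal code} if
\begin{itemize}
\item[i.] $\sum_\uv\ex^{-\ell_n(\uv)}\le\ex^{o(n)}$, and
\item[ii.] for all fixed $b$ and $q$, $\ell_n(\uv)\le(n/b)\hat H_b(\uv)+o(n)$, uniformly over $\uv$ with at most $q$ distinct entries.
\end{itemize}
\end{definition}

Two standard examples \cite{CT,ZL} are the Lempel--Ziv code length, when $\log|\Ac_n|=o(\log n)$, and $n$ times the conditional empirical entropy of order $j_n\to\infty$, when $|\Ac_n|^{j_n+1}\log n=o(n)$. The empirical entropy is the complexity measure used in \cite{ZBD,JP}.

\begin{theorem}\label{thm:stat}
Let $\Xv$ consist of the first $n$ samples of a stationary process with values in $[0,1]$. Fix $\sigma$, $L$ and $\delta_0<\infty$. Define $\xh_d$ and $\xb$ by \eqref{eq:mcp} and \eqref{eq:avg}, with $\Ac_n^n$ in place of $\Uc$ and a universal code $\ell_n(\uv)$ in place of $K(\uv)\log2$. There is a sequence $k_n=o(n)$ such that the following hold, uniformly in $d\le\delta_0n$.
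\begin{itemize}
\item[i.] If $d\ge k_n$, then $\E\|\xh_d-\Xv\|^2\le2\mmse_n(d-k_n)+o(1)$.
\item[ii.] $\E\|\xh_d-\Xv\|^2=2\mmse_n(d)+o(1)$ whenever $\mmse_n(d-k_n)-\mmse_n(d)=o(1)$. This is so for all but $o(n)$ values of $d$.
\item[iii.] If $k_n\le k\le d/L$, then $\E\|\xb-\Xv\|^2\le(1+1/L)\mmse_n(d-Lk)+o(1)$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:pfstat}. Thus the conjecture holds, with equality, wherever the MMSE does not jump, and it always holds after $o(n)$ additional measurements. The next result, proved in Section \ref{sec:pfjump}, shows that this qualification is necessary for every estimator.

\begin{proposition}\label{prop:jump}
For every sufficiently small $\sigma$ there is a sequence $d_n$ with $d_n/n\to\delta\in(0,1]$ such that the following holds. For any measurable estimators $f_n$, some binary stationary ergodic source satisfies
\[
\limsup_{n\to\infty}\Big(\E\|f_n(Z^{d_n})-\Xv\|^2-2\mmse_n(d_n)\Big)>0.
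\]
\end{proposition}

\section{Related work}\label{sec:related}

\subsection{Universal compressed sensing}

Minimum complexity recovery was proposed in \cite{DKM} for signals of finite complexity and extended to general real-valued signals in \cite{JMB}. Later work replaced Kolmogorov complexity by a compression code \cite{JM,RJEP} or by the empirical entropy \cite{ZBD,JP}, and related the number of measurements needed for vanishing error to the information dimension. A matching converse for a class of mixing sources appears in \cite{GS}. Risk bounds for complexity penalties \cite{BC,HN} control the error by the best trade-off between approximation and description length. None of these results identifies the error at a fixed noise level. For a known i.i.d.\ prior, the limit of the MMSE was determined in \cite{RP,BKMMZ}. We use that formula only in Proposition \ref{prop:jump}.

\subsection{Denoising by compression}

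Donoho's factor two \cite{Donoho} was extended to other memoryless channels in \cite{WO,SOW}. These works assume a stochastic source and use the empirical distributions of good rate-distortion codes for the noisy sequence. In CS each measurement involves every coordinate and $A$ has a null space, so a different argument is needed.

For individual data, the closest work is that of Vereshchagin and Vit\'anyi \cite{VV}. They show that a model with the shortest two-part description also has nearly minimal randomness deficiency. Lemma \ref{lem:cover} is an adaptation of their online covering argument, and Lemma \ref{lem:best} is a version of their principle for our measurement model. Our contribution is the passage from this principle to sharp statements about the distance to the true signal.

\subsection{Model selection and learning}

Limiting errors of minimum description length rules in binary classification are studied in \cite{MS,ZS}. There the competitor is a fixed predictor and the sample size tends to infinity. Here the competitor learns from the data, and the complexity of the signal may exceed the sample size.

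Cross-validation \cite{Ward} competes with a given list of algorithms by running all of them. MCP and its average run no competitor, and validation enters only in our analysis. The benefit of averaging several runs was observed experimentally in \cite{ZBD}. Lemma \ref{lem:amp} is an instance of sample amplification through a sufficient statistic \cite{AGHSV}. Comparing two descriptions given a degraded copy of the data, as in Lemma \ref{lem:core}, is an idea that goes back to Ozarow's converse for multiple descriptions \cite{Ozarow}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Useful lemmas}

Dividing $\e$ by a fixed power of $2d$ changes $\Lambda$ by at most a constant factor. We use this freely in union bounds. Put $m\triangleq\max\{1,\lceil\log_2(\sqrt d/(\sigma\e))\rceil\}$, so that $\log m\le C\Lambda$, and let $[\xv]_m$ be a point of $\Gc_m$ nearest to $\xv$.

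\begin{lemma}\label{lem:chi}
Let $k\rho$ be $\chi^2$ with $k$ degrees of freedom. Then $\P(|\rho-1|\ge t)\le2\ex^{-kt^2/8}$ for $0<t\le1$, and $\E T_k(\rho)\le1$, where
\[
T_k(\rho)\triangleq\tfrac13\exp\big(\tfrac k{16}\min\{(\rho-1)^2,1\}\big).
\]
\end{lemma}
{\em Proof:} The tail bound is the usual Chernoff bound. It shows that $\xi=\frac k8\min\{(\rho-1)^2,1\}$ satisfies $\P(\xi\ge t)\le2\ex^{-t}$. Hence $\E\ex^{\xi/2}\le1+\int_0^\infty\ex^{-t/2}dt=3$. $\hfill\Box$

\begin{lemma}\label{lem:cover}
Let $\kappa\geq1$ be an integer and $\Lc=\{\uv\in\Gc_m:K(\uv)\le\kappa\}$. For every real polynomial $Q$ of degree at most two,
\[
2^{-\kappa}\sum_{\uv\in\Lc}\ex^{-Q(\uv)}\le(2nm\kappa)^C\max_{\uv\in\Gc_m}2^{-K(\uv)}\ex^{-Q(\uv)}.
\]
\end{lemma}
{\em Proof:} Let $\Ec$ be the family of subsets of $\Gc_m$ on which some polynomial of degree at most two is nonpositive while being positive on the rest of $\Gc_m$. It can be computed from $m$ by linear programming. Its VC dimension is at most $(n+1)^2$, so $\log|\Ec|\le Cn^3m$ by Sauer's lemma.

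Running all programs in parallel enumerates $\Lc$ as $\uv_1,\uv_2,\ldots$, with at most $2^\kappa$ terms. A {\em block} is a complete segment of this list with indices $i2^l+1,\ldots,(i+1)2^l$, where $i,l\ge0$. Fix $j\in\{0,\ldots,\kappa\}$ and put $h=2^j/(\kappa+1)$. Whenever the enumeration completes a block $\Bc$, greedily select points of $\Bc$ until every $E\in\Ec$ with $|E\cap\Bc|\ge h$ contains one. Each step meets at least a fraction $h/|\Bc|$ of the remaining sets, so at most $(|\Bc|/h)(1+\log|\Ec|)$ points are selected. The sizes of all blocks sum to at most $(\kappa+1)2^\kappa$. Altogether, at most $(\kappa+1)^22^{\kappa-j}(1+\log|\Ec|)$ points are selected. Each is determined by $m$, $\kappa$, $j$ and its position in the order of selection, so its complexity is at most $\kappa-j+C\log(2nm\kappa)$.

The set $\Lc$ is a union of at most $\kappa+1$ blocks. Hence every $E\in\Ec$ with $|E\cap\Lc|\ge2^j$ contains a selected point. Let $a_1\ge a_2\ge\cdots$ be the values of $\ex^{-Q}$ on $\Lc$. For $2^j\le|\Lc|$, the choice $E=\{\ex^{-Q}\ge a_{2^j}\}$ shows that the maximum in the lemma is at least $(2nm\kappa)^{-C}2^{j-\kappa}a_{2^j}$. The claim follows from $\sum_ia_i\le\sum_j2^ja_{2^j}$. $\hfill\Box$

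\begin{lemma}\label{lem:best}
Let $g$ be a subdensity that is enumerable from $\tau$ bits. For every $\xv\in[0,1]^n$, with probability at least $1-\e$,
\[
g(Z^d)\le\ex^{C(\Lambda+\tau)}\,2^{-K(\xh_d)}p_{\xh_d}(Z^d).
\]
\end{lemma}
{\em Proof:} By Pinsker's inequality, the total variation distance between $\P_\xv$ and $\P_{[\xv]_m}$ is at most $\sqrt d\,2^{-m}/(2\sigma)\le\e/2$. It suffices to prove the bound for $\xv\in\Gc_m$ with probability $1-\e/2$.

Let $\kappa=K(\xv)\le Cnm$. Enumerate $\Lc$ as above, and set $S_i=2^{-\kappa}\sum_{l\le i}p_{\uv_l}$. For an integer $t\geq1$, let $\beta_i=\P_{\uv_i}(g>2^tS_i)$. Since $S_i$ increases with $i$,
\[
2^{-\kappa}\sum_i\beta_i=\int\sum_i(S_i-S_{i-1})\,{\bf 1}\{S_i<2^{-t}g\}\,d\mu\le2^{-t}\int g\,d\mu\le2^{-t}.
\]
Let $b=\lceil\log_2(2/\e)\rceil$. At most $2^{\kappa-t+b}$ indices have $\beta_i>2^{-b}$. They can be enumerated, because $\beta_i$ can be approximated from below once $\uv_i$ has appeared. Each of them therefore satisfies
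\[
K(\uv_i)\le\kappa-t+b+2\tau+C\log(2dm\kappa tb).
\]
For $t=\lceil C'(\Lambda+\tau)\rceil$ with $C'$ large, the right side is less than $\kappa$. As $K(\xv)=\kappa$, the index $i$ of $\xv$ has $\beta_i\le2^{-b}\le\e/2$. Finally, $-\log p_\uv(Z^d)$ is quadratic in $\uv$, and $\xh_d$ maximizes $2^{-K(\uv)}p_\uv(Z^d)$. Lemma \ref{lem:cover} thus gives $S_i(Z^d)\le\ex^{C\Lambda}2^{-K(\xh_d)}p_{\xh_d}(Z^d)$. $\hfill\Box$

\begin{lemma}\label{lem:short}
For every $\xv\in[0,1]^n$, with probability at least $1-\e$, $K(\xh_d\,|\,Z^d)\le C\Lambda$.
\end{lemma}
{\em Proof:} Lemma \ref{lem:best} with $g=\sum_\uv2^{-K(\uv)}p_\uv$ gives $\sum_\uv\ex^{-\Psi_d(\uv)}\le\ex^{C\Lambda-\Psi_d(\xh_d)}$ with probability at least $1-\e/2$. Let $j=\lfloor\Psi_d(\xh_d)\rfloor+1$. The set $\{\uv:\Psi_d(\uv)<j\}$ then has at most $\ex^{C\Lambda+1}$ elements. It contains $\xh_d$ and can be enumerated from $d$, $j$ and $Z^d$. Moreover, $\E\Psi_d(\xh_d)\le\E\Psi_d([\xv]_m)\le Cnm+d$, so $\log j\le C\Lambda$ with probability at least $1-\e/2$. Describe $\xh_d$ by $d$, $j$ and its position in the enumeration. $\hfill\Box$

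The next lemma contains the geometric part of the argument. It involves no computability.

\begin{lemma}\label{lem:core}
Let $1\le k\le d$. Let $\pi(\uv)$ and $\omega(\vv\,|\,z^{d-k})$ be nonnegative weights on a countable subset of $[0,1]^n$, each of total mass at most one, with $\omega$ measurable in $z^{d-k}$. Let $g$ be the subdensity in \eqref{eq:g} below, which does not depend on $\xv$. For every $\xv\in[0,1]^n$, the following holds with probability at least $1-\e$. If $\uv$, $\vv$ and $r\ge0$ satisfy $\pi(\uv)>0$,
\begin{equation}\label{eq:hyp}
g(Z^d)\le\ex^r\pi(\uv)p_\uv(Z^d)\quad\text{and}\quad\theta\triangleq\frac{r-\log\omega(\vv\,|\,Z^{d-k})+\Lambda}{k}\le c,
\end{equation}
then, with $\nu=\sigma^2+\|\xv-\vv\|^2$,
\begin{equation}\label{eq:core}
\big|\,\|\uv-\vv\|^2-\|\xv-\vv\|^2\big|\le C\nu\sqrt\theta\qquad\text{and}\qquad\langle\uv-\vv,\xv-\vv\rangle\ge-C\nu\theta.
\end{equation}
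\end{lemma}
{\em Proof:} Write $z^-=z^{d-k}$, write $z^+$ for the last $k$ measurements, and abbreviate $\omega_\vv=\omega(\vv\,|\,z^-)$. Define
\[
\nu_{\uv,\vv}=\sigma^2+\|\uv-\vv\|^2,\qquad
R_\vv=\frac1k\sum_{i>d-k}(y_i-\av_i^T\vv)^2,\qquad
q_{\vv,\nu}=\prod_{i>d-k}\varphi_\nu(y_i-\av_i^T\vv).
\]
Let $\Vc$ consist of the numbers $\sigma^2(1+1/k)^j$, $j\geq0$, up to and including the first one above $\sigma^2+1$. Then $\log|\Vc|\le C\Lambda$. Let $q_\vv$ be the average of $q_{\vv,\nu}$ over $\nu\in\Vc$. If $\nu\le\nu'\le(1+1/k)\nu$, then $q_{\vv,\nu}\le\sqrt{\ex}\,q_{\vv,\nu'}$. Therefore
\begin{equation}\label{eq:grid}
q_\vv\ge q_{\vv,\nu}/(2|\Vc|)\qquad\text{for all }\nu\in[\sigma^2,\sigma^2+1].
\end{equation}
With $M(z^-)=\sum_\uv\pi(\uv)p_\uv(z^-)$, set
\begin{equation}\label{eq:g}
g(z^d)=\frac12\sum_{\uv,\vv}\pi(\uv)p_\uv(z^d)\,\omega_\vv\,T_k(R_\vv/\nu_{\uv,\vv})+\frac12M(z^-)\sum_\vv\omega_\vv\,q_\vv.
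\end{equation}
Under $\P_\uv$, the residuals in $R_\vv$ are i.i.d.\ $\Nc(0,\nu_{\uv,\vv})$ and independent of $Z^-$. Also, $q_\vv$ is a density in $z^+$. By Lemma \ref{lem:chi}, $g$ is a subdensity.

{\em The distances.} By Markov's inequality under $\P_\xv$, with probability at least $1-\e/2$,
\[
\sum_\vv\omega_\vv T_k(R_\vv/\nu_{\xv,\vv})\le2/\e.
\]
On the other hand, \eqref{eq:hyp} and the first term of \eqref{eq:g} give $\omega_\vv T_k(R_\vv/\nu_{\uv,\vv})\le2\ex^r$. Since $\theta\le c$, both $R_\vv/\nu_{\xv,\vv}$ and $R_\vv/\nu_{\uv,\vv}$ are within $C\sqrt\theta$ of one. Hence $|\nu_{\uv,\vv}-\nu_{\xv,\vv}|\le C\nu_{\xv,\vv}\sqrt\theta$, which is the first claim.

{\em The angle.} Fix $\uv$ and $\vv$. Put $\nu=\nu_{\xv,\vv}$, $\nu'=\nu_{\uv,\vv}$ and $\gamma=\langle\uv-\vv,\xv-\vv\rangle$, and suppose that $\gamma<0$. For a single row $\av$, the function
\[
(t,t')\mapsto\E\big[\varphi_{\sigma^2}(t-\av^T(\xv-\vv))\,\varphi_{\sigma^2}(t'-\av^T(\uv-\vv))\big]
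\]
is the centered bivariate normal density with variances $\nu,\nu'$ and covariance $\gamma$. Let $\Delta=\nu\nu'-\gamma^2>0$. Evaluating this density at $t'=t$ gives, for a single measurement,
\begin{equation}\label{eq:gauss}
\E_\xv\frac{\varphi_{\sigma^2}(y-\av^T\uv)}{\varphi_\nu(y-\av^T\vv)}
=\sqrt{\frac{\nu}{2\pi\Delta}}\int\exp\Big(-\frac{t^2}{2}\Big[\frac{\nu+\nu'-2\gamma}{\Delta}-\frac1\nu\Big]\Big)dt=\frac{\nu}{\nu+|\gamma|},
\end{equation}
because the bracket equals $(\nu-\gamma)^2/(\nu\Delta)$.

Let $\pi(\uv\,|\,z^-)=\pi(\uv)p_\uv(z^-)/M(z^-)$. Condition on $Z^-$ and use \eqref{eq:gauss} for each of the last $k$ measurements. By Markov's inequality, with probability at least $1-\e/2$,
\begin{equation}\label{eq:union}
\sum_{(\uv,\vv):\,\gamma<0}\pi(\uv\,|\,Z^-)\,\omega_\vv\Big(1+\frac{|\gamma|}{\nu}\Big)^k\frac{p_\uv(Z^+)}{q_{\vv,\nu}}\le\frac2\e,
\end{equation}
where $\gamma$ and $\nu$ depend on the pair. Now suppose that the pair satisfies \eqref{eq:hyp}. The second term of \eqref{eq:g} and \eqref{eq:grid} give
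\[
\pi(\uv\,|\,Z^-)\,\frac{p_\uv(Z^+)}{q_{\vv,\nu}}\ge\frac{\ex^{-r}\omega_\vv}{4|\Vc|}.
\]
If $\gamma<0$, inserting this into \eqref{eq:union} yields $(1+|\gamma|/\nu)^k\le8|\Vc|\ex^r/(\e\,\omega_\vv^2)\le\ex^{Ck\theta}$. Thus $|\gamma|\le C\nu\theta$. $\hfill\Box$

\begin{lemma}\label{lem:amp}
Let $d\ge12$ and $k\le d/2$. A program of $C\log d$ bits with access to $Z^{d-k}$ can almost surely answer all queries about synthetic data $\tilde Z^d$ such that, for every $\xv\in[0,1]^n$, the laws of $\tilde Z^d$ and $Z^d$ are within total variation $C(1+\sigma^{-2})k/\sqrt d$.
\end{lemma}
{\em Proof:} From the digits of $Z_0$ generate, independently, a new seed, $k$ new Gaussian rows and a Haar orthogonal $d\times d$ matrix $O$. Append the new rows with measurements equal to zero, and multiply the resulting matrix and measurement vector by $O$. The entries are almost surely not dyadic, so their digits can be computed.

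Write $\xv=\sqrt n\|\xv\|\ev$ with $\|\ev\|_2=1$. A pair $(A,\yv)$ is equivalent to the $d\times2$ matrix $H=[\sqrt nA\ev,\ (\yv-A\xv)/\sigma]$ together with $A(I_n-\ev\ev^T)$. For both the real and the synthetic data, the latter matrix has the same law and is independent of $H$, and the law of $H$ is invariant under orthogonal transformations on the left. It therefore suffices to compare the laws of $H^TH$.

In both cases $H^TH=W+B$. Here $W$ is a standard $2\times2$ Wishart matrix with $l=d-k\geq6$ degrees of freedom, and $B$ is an independent positive semidefinite matrix with $\E\tr B\le2k(1+\sigma^{-2})$. The density $h(W)\propto(\det W)^{(l-3)/2}\ex^{-\tr W/2}$, extended by zero, is continuously differentiable, and $\nabla\log h=((l-3)W^{-1}-I_2)/2$. The inverse Wishart matrix has mean $I_2/(l-3)$ and entries of variance $O(l^{-3})$. Hence $\E\|\nabla\log h(W)\|_F\le C/\sqrt l$. Integrating $\nabla h$ along the shift by $B$ shows that $W+B$ and $W$ are within total variation $C\E[\tr B]/\sqrt l$. The triangle inequality completes the proof. $\hfill\Box$

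\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

Apply Lemma \ref{lem:core} with $\pi(\uv)=2^{-K(\uv)}$ and $\omega(\vv\,|\,z^{d-k})=2^{-K(\vv|z^{d-k})}$. The function $g$ in \eqref{eq:g} is then enumerable from $C\log(2d)$ bits. By Lemma \ref{lem:best}, with probability at least $1-\e/2$, the first condition in \eqref{eq:hyp} holds for every $\uv\in\Uc$ with
\[
r=C\Lambda+\Psi_d(\uv)-\Psi_d(\xh_d).
\]
The first bound in \eqref{eq:core} is \eqref{eq:dist}. Both bounds, together with the identity
\begin{equation}\label{eq:cos}
\|\uv-\xv\|^2=\|\uv-\vv\|^2+\|\xv-\vv\|^2-2\langle\uv-\vv,\xv-\vv\rangle,
\end{equation}
give \eqref{eq:two}. $\hfill\Box$

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:pfexact}

We may assume that $s\le cN$. Let $k=\lceil(sN^2)^{1/3}\rceil$, $\e=1/(2N)$ and $\eta=\sqrt{s/k}$. Fix $d\in[k,N]$. Let $\vv$ attain $D_s(d-k)$, and let $\gamma=\langle\xh_d-\vv,\xv-\vv\rangle$. By \eqref{eq:cos} and the additive form of \eqref{eq:dist}, with probability at least $1-\e$,
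\begin{equation}\label{eq:e1}
\big|\,\|\xh_d-\xv\|^2-2D_s(d-k)\big|\le2|\gamma|+C_\sigma\eta.
\end{equation}

We show that a large $|\gamma|$ forces $D_s$ to drop. Round $\gamma$ to a multiple $\gamma'$ of $1/k$, and let $\vv'$ be the projection of $\vv+\gamma'(\xh_d-\vv)$ onto $[0,1]^n$. Since $\|\xh_d-\vv\|\le1$,
\[
\|\xv-\vv'\|^2\le D_s(d-k)-2\gamma\gamma'+\gamma'^2\le D_s(d-k)-\gamma^2+k^{-2}.
\]
By Lemma \ref{lem:short} and the lower bound on $s$, we have $K(\vv'\,|\,Z^d)\le2s$ with probability at least $1-\e$.

Let $R_\uv$ now denote the mean square residual of $\uv$ on measurements $d+1,\ldots,d+k$. At most $2^{2s}$ vectors satisfy $K(\uv\,|\,Z^d)\le2s$. By Lemma \ref{lem:chi} and the union bound, with probability at least $1-\e$ all of them obey
\begin{equation}\label{eq:valid}
\big|R_\uv-\sigma^2-\|\xv-\uv\|^2\big|\le C_\sigma\eta.
\end{equation}
Let $j=\lfloor kR_{\vv'}\rfloor+1\le C_\sigma k$. Consider the program that runs all programs of length at most $2s$ on $Z^d$ in parallel, and prints the first output $\uv$ for which it verifies $R_\uv<j/k$. It halts, because $\vv'$ qualifies. It is specified by $d$, $k$, $s$ and $j$, so its length is at most $s$. By \eqref{eq:valid}, $D_s(d+k)\le\|\xv-\vv'\|^2+C_\sigma\eta$. Consequently
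\[
\gamma^2\le\Delta_d+C_\sigma\eta,\qquad\text{where }\Delta_d\triangleq D_s(d-k)-D_s(d+k)\in[0,1].
\]
Together with \eqref{eq:e1} and the monotonicity of $D_s$, this gives
\[
\E\big|\,\|\xh_d-\xv\|^2-2D_s(d)\big|\le4\E\sqrt{\Delta_d}+C_\sigma\sqrt\eta+6\e.
\]
The sum $\sum_{d=k}^N\Delta_d$ telescopes and is at most $2k$. The values $d<k$ contribute at most $2k/N$ to the average. By Jensen's inequality, the average is at most $C_\sigma(\sqrt{k/N}+\sqrt\eta)\le C_\sigma(s/N)^{1/6}$. $\hfill\Box$

\subsection{Proof of Theorem \ref{thm:avg}}\label{sec:pfavg}

For $j=1,\ldots,L$, let $d_j=d-(L-j)k$, $\uv_j=\xh_{d_j}$ and $e_j=\|\uv_j-\xv\|^2$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:short} at each $d_j$, with failure probability $\e/(2L)$. Put $e=\|\xv-\vv\|^2$ and $\eta=(\sigma^2+e)\sqrt\theta$. By \eqref{eq:two}, $e_j\le2e+C\eta$ for all $j$.

For $i<j$ we have $d_i\le d_j-k$, so $K(\uv_i\,|\,Z^{d_j-k})\le C\Lambda$. We may therefore use $\uv_i$ as the competitor of $\uv_j$ in \eqref{eq:dist}, which gives $\|\uv_j-\uv_i\|^2\ge e_i-C\eta$. Hence
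\[
2\langle\uv_i-\xv,\uv_j-\xv\rangle=e_i+e_j-\|\uv_j-\uv_i\|^2\le e_j+C\eta\le2e+C\eta.
\]
Expanding the square, $\|\xb-\xv\|^2\le L^{-2}(2Le+L(L-1)e)+C\eta=(1+1/L)e+C\eta$. $\hfill\Box$

\subsection{Proof of Theorem \ref{thm:other}}\label{sec:pfother}

Lemmas \ref{lem:cover}--\ref{lem:short} use only the independence and isotropy of the rows and the computability of their law. Under $\P_\uv$, the squared residuals of $\vv$ have mean $\nu_{\uv,\vv}$ and are subexponential, uniformly in $\uv,\vv\in[0,1]^n$. Bernstein's inequality gives
\[
\P_\uv(|R_\vv-\nu_{\uv,\vv}|\ge t)\le2\ex^{-2c_1kt^2},\qquad0<t\le1,
\]
for a rational $c_1>0$ that depends on $B$ and $\sigma$. In Lemma \ref{lem:core}, replace $T_k(R_\vv/\nu_{\uv,\vv})$ by $\frac13\exp(c_1k\min\{(R_\vv-\nu_{\uv,\vv})^2,1\})$. Its mean is again at most one, so the argument for the distances gives the additive form of \eqref{eq:dist}. The same tail bound gives \eqref{eq:valid}. These two facts and Lemma \ref{lem:short} are all that the proof of Theorem \ref{thm:exact} uses. $\hfill\Box$

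\subsection{Proof of Theorem \ref{thm:stat}}\label{sec:pfstat}

In this subsection $\Psi_d$ is defined with $\ell_n$, and constants may depend on $\sigma$ and $\delta_0$. We need a substitute for Lemma \ref{lem:best}.

\begin{lemma}\label{lem:univ}
Uniformly in $d\le\delta_0n$, $\E\Psi_d(\xh_d)\le I(\Xv;Z^d)+d/2+o(n)$.
\end{lemma}

We use the strong functional representation lemma \cite[Theorem 1]{LE}. For any pair $(W,V)$ with $I=I(W;V)<\infty$, it provides a variable $S$ independent of $W$ and a function $\phi$ such that $(W,\phi(W,S))$ has the law of $(W,V)$ and $H(\phi(W,S)\,|\,S)\le I+\log(I+1)+C$.

{\em Proof:} Fix integers $q\ge2$ and $b$, and let $n_b=\lfloor n/b\rfloor$. Quantize $[0,1]$ uniformly to $q$ levels, and let $\Bc$ be the set of $b$-blocks of levels. Let $[\xv]\in\Bc^{n_b}$ list the first $n_b$ quantized blocks of $\xv$. For $t\in\Bc^{n_b}$, form $\uv(t)\in\Ac_n^n$ by replacing each level with a nearest point of $\Ac_n$ and padding with one of these $q$ points. For large $n$, $\|\xv-\uv([\xv])\|\le3/q$ for all $\xv$.

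Let $b'=\lceil b\log_2q\rceil$. Let $\Gamma$ be the finite set of functions $\lambda:\Bc\to\{1,\ldots,b'+1\}$ that satisfy Kraft's inequality. For $\lv=(\lambda_1,\ldots,\lambda_{n_b})\in\Gamma^{n_b}$, define
\[
F(\xv,\lv)\triangleq\E_{A,\wv}\min_{t\in\Bc^{n_b}}\Big\{\sum_j\lambda_j(t_j)\log2+\frac{\|A(\xv-\uv(t))+\wv\|_2^2}{2\sigma^2}\Big\}.
\]
This function has three properties.
\begin{itemize}
\item[(a)] It is invariant under a simultaneous permutation of the blocks of $\xv$ and of the $\lambda_j$.
\item[(b)] Changing one $\lambda_j$ changes it by at most $b'$.
\item[(c)] If $[\xv]=[\xv']$, then $|F(\xv,\lv)-F(\xv',\lv)|\le Cn(\log q)/q$.
\end{itemize}
Property (a) holds because the columns of $A$ are exchangeable, and (b) is immediate. For (c), use $\|\uv+\vv\|_2^2\le(1+1/q)\|\uv\|_2^2+(1+q)\|\vv\|_2^2$, together with $F\le Cn\log q$ and $\E\|A(\xv-\xv')\|_2^2\le36d/q^2$.

{\em Step 1: a separate code for each block.} Let $\Xv'$ be $\Xv$ with its $n_b$ blocks permuted by an independent uniform permutation $\Pi$. Let $Z'$ be the data from $d$ measurements of $\Xv'$, and let $V=[\Xv']$. Apply the representation lemma to $W_j=(Z',V^{j-1})$ and $V_j$, obtaining $S_j$ and $\phi_j$. Take $S_1,\ldots,S_{n_b}$ and $Z'$ to be independent, and set $\tilde V_j=\phi_j(Z',\tilde V^{j-1},S_j)$. By induction, $(Z',\tilde V)$ has the law of $(Z',V)$, and
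\[
H(\tilde V_j\,|\,S_j)\le I(W_j;V_j)+C\log(bq).
\]
Let $H_b$ be the entropy of $b$ consecutive quantized samples of the source, and let $h=\lim_bH_b/b=\inf_bH_b/b$. By stationarity, $H(V_j)=H_b$. Conditioning on $\Pi$ and using data processing,
\begin{align*}
\sum_jI(W_j;V_j)=n_bH_b-H(V\,|\,Z')&\le n_bH_b-H([\Xv]\,|\,Z^d)\\
&\le n(H_b/b-h)+I(\Xv;Z^d).
\end{align*}
Define $\lambda_j(\cdot)=1+\min\{\lceil-\log_2\P(\tilde V_j=\cdot\,|\,S_j)\rceil,b'\}$. This is an element of $\Gamma$ that depends only on $S_j$, so $\lv$ is independent of $Z'$. Bound the minimum in $F$ by its value at $t=\tilde V$. The expected code length is at most $\sum_j(H(\tilde V_j\,|\,S_j)+2\log2)$. The expected squared residual equals that of $V$, which is at most $d(\sigma^2+9/q^2)$. Hence some deterministic $\lv^*$ satisfies
\begin{equation}\label{eq:step1}
\E F(\Xv',\lv^*)\le I(\Xv;Z^d)+\frac d2+n\Big(\frac{H_b}b-h+\frac{C\log(bq)}b+\frac C{q^2}\Big).
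\end{equation}
By (a), the left side equals $\E F(\Xv,\lv')$, where $\lv'$ is a uniform permutation of $\lv^*$, independent of $\Xv$.

{\em Step 2: a periodic code.} Fix $J$, and let $n_b\ge J$. Draw $\lambda^\circ_1,\ldots,\lambda^\circ_J$ independently from the empirical distribution of $\lv^*$, and extend them periodically to $\lv^\circ$. Fix $\xv$. The joint types of $([\xv],\lv^\circ)$ and $([\xv],\lv')$ have the same mean, namely the product of the types of $[\xv]$ and $\lv^*$. Each entry of the first is a sum of $J$ independent terms in $[0,2/J]$, so its variance is at most $4/J$. Each entry of the second is a hypergeometric variable divided by $n_b$, so its variance is at most $1/n_b$. Their $\ell_1$ distance $\beta$ thus satisfies $\E\beta\le3|\Bc||\Gamma|/\sqrt J$.

Some permutation of the block indices preserves $[\xv]$ and makes $\lv'$ agree with $\lv^\circ$ in all but $\beta n_b$ places. By (a), (b) and (c),
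\[
F(\xv,\lv^\circ)\le F(\xv,\lv')+\beta n_bb'+Cn(\log q)/q.
\]
Averaging, we find a deterministic $\lv^\circ$ of period $J$ such that $\E F(\Xv,\lv^\circ)$ exceeds the right side of \eqref{eq:step1} by at most $n(C(\log q)/q+3b'|\Bc||\Gamma|/\sqrt J)$.

{\em Step 3: the universal code.} The sum $\lambda^\circ_1+\cdots+\lambda^\circ_J$ satisfies Kraft's inequality on $\Bc^J$. Therefore, for every $t$,
\[
\sum_j\lambda_j^\circ(t_j)\log2\ge\lfloor n/(bJ)\rfloor\,\hat H_{bJ}(\uv(t))\ge\ell_n(\uv(t))-o(n),
\]
by Definition \ref{def:univ}. Thus $\E\Psi_d(\xh_d)\le\E F(\Xv,\lv^\circ)+o(n)$. All error terms are uniform in $d\le\delta_0n$. Let $n$, $J$, $b$ and $q$ tend to infinity, in this order. $\hfill\Box$

We now prove the theorem. Let $\pi\propto\ex^{-\ell_n}$ be a probability distribution on $\Ac_n^n$. Let $\bar p$ be the marginal density of $Z^d$, and define
\[
r_d\triangleq\log\frac{\bar p(Z^d)}{\pi(\xh_d)p_{\xh_d}(Z^d)}.
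\]
We have $-\E\log\bar p(Z^d)=I(\Xv;Z^d)+\frac d2+\frac d2\log(2\pi\sigma^2)$. Lemma \ref{lem:univ} and Definition \ref{def:univ} therefore give $\E r_d\le o(n)$. Also, $\E\ex^{-r_d}\le\int\sum_\uv\pi(\uv)p_\uv\,d\mu=1$. So the positive part of $r_d$ satisfies $\max_d\E r_d^+=o(n)$. Choose $k_n=o(n)$ with $(\max_d\E r_d^++\log n)/k_n\to0$.

Let $k\ge k_n$. Any subdensity $g$ satisfies $g(Z^d)\le n\bar p(Z^d)$ with probability at least $1-1/n$. Hence Lemma \ref{lem:core}, applied conditionally on $\Xv$ with $\e=1/n$, covers $\uv=\xh_d$ with $r=r_d^++\log n$. Let $\vv\in[0,1]^n$ be any function of $Z^{d-k}$, and let $\omega$ be the point mass at $\vv$ rounded to the grid of spacing $1/n$. Then $\E\theta\to0$. Since all distances are bounded, \eqref{eq:core} and \eqref{eq:cos} give
\begin{equation}\label{eq:bayes}
\E\|\xh_d-\vv\|^2=\E\|\Xv-\vv\|^2+o(1),\qquad\E\|\xh_d-\Xv\|^2\le2\E\|\Xv-\vv\|^2+o(1),
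\end{equation}
uniformly in $d$, $k$ and $\vv$.

Write $\bar\Xv_d=\E[\Xv\,|\,Z^d]$. Part i is \eqref{eq:bayes} with $k=k_n$ and $\vv=\bar\Xv_{d-k}$. For Part ii, keep this choice and let $\Delta_d=\mmse_n(d-k)-\mmse_n(d)=\E\|\bar\Xv_d-\vv\|^2$. By orthogonality and \eqref{eq:bayes},
\begin{align*}
\E\|\xh_d-\Xv\|^2&=\mmse_n(d)+\E\|\xh_d-\bar\Xv_d\|^2\\
&\ge\mmse_n(d)+\E\|\xh_d-\vv\|^2-2\sqrt{\Delta_d}\ \ge\ 2\mmse_n(d)-2\sqrt{\Delta_d}-o(1).
\end{align*}
Part i gives the upper bound $2\mmse_n(d)+2\Delta_d+o(1)$. Since $\sum_d\Delta_d\le k_n$, at most $\sqrt{nk_n}$ values of $d$ have $\Delta_d>\sqrt{k_n/n}$.

For Part iii, use the notation of Section \ref{sec:pfavg}. By \eqref{eq:bayes}, $\E e_j\le2\mmse_n(d-Lk)+o(1)$ and, for $i<j$, $\E\|\uv_j-\uv_i\|^2=\E e_i+o(1)$. Expanding $\E\|\xb-\Xv\|^2$ as in that section completes the proof. $\hfill\Box$

\subsection{Proof of Proposition \ref{prop:jump}}\label{sec:pfjump}

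We use the formula of \cite[Theorems 1 and 2]{BKMMZ}, specialized to the linear Gaussian channel and written as in \cite{RP}. Suppose that $\alpha n$ coordinates of the signal are independent fair bits and the others are known. For almost every $\delta$, $\mmse_n(\lfloor\delta n\rfloor)$ converges to the minimizer over $t\in[0,1]$ of
\[
\Phi(t)=\alpha I_0\Big(\frac{\delta}{\sigma^2+t}\Big)+\frac\delta2\Big[\log\Big(1+\frac t{\sigma^2}\Big)-\frac t{\sigma^2+t}\Big].
\]
Here $I_0(\rho)$ is the mutual information between a fair bit $B\in\{0,1\}$ and $\sqrt\rho B+\Nc(0,1)$.

{\em A jump of the MMSE.} Let $\alpha\in[1/2,1]$ and $\delta\in[\sigma,1]$. The scalar MMSE equals $2I_0'(\rho)$, and thresholding shows that it is at most $\ex^{-\rho/8}$. Every minimizer of $\Phi$ satisfies $t=2\alpha I_0'(\delta/(\sigma^2+t))$. For small $\sigma$, no minimizer lies in $[\sigma^2,10\sigma^2]$, since it would satisfy $t\le\ex^{-1/(88\sigma)}<\sigma^2$. Call a minimizer {\em low} or {\em high} according to its side of this interval.

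At $\delta=\sigma$ all minimizers are high: $\Phi(1)\to0$ as $\sigma\to0$, while $\Phi\ge\frac12I_0(1/(2\sigma))$ on $[0,\sigma^2]$. At $\delta=1$ all are low, because $\Phi(0)\le\log2<\frac12(\log11-\frac{10}{11})\le\Phi(t)$ for $t\ge10\sigma^2$. By continuity, both kinds coexist at some $\delta\in(\sigma,1)$. Since $I_0$ is strictly increasing, at this $\delta$ a larger $\alpha$ has only high minimizers, and a smaller $\alpha$ has only low ones.

Let $\alpha_j=\frac12+2^{-j}$ for $j\ge1$, and apply this with $\alpha$ between $\alpha_{j+1}$ and $\alpha_j$. The conclusions for $\alpha_j$ and $\alpha_{j+1}$ persist for nearby $\delta$. We obtain $\delta_j'<\delta_j$ in $(\sigma,1)$ such that the limiting MMSE exceeds $10\sigma^2$ at $(\alpha_j,\delta_j)$ and is below $\sigma^2$ at $(\alpha_{j+1},\delta_j')$.

{\em The source.} Let $n_1<n_2<\cdots$ be powers of two with $n_j\ge2^{j+1}$, each large enough for the two estimates below. Let $\xi_j$ be a binary table indexed by the residues modulo $n_j$. Draw a uniform $2$-adic integer $\Theta$. Say that position $i$ has level $j$ if $2^j$ is the largest power of two dividing $i+\Theta$. Positions of level $0$ carry independent fair bits, and a position $i$ of level $j\ge1$ carries $\xi_j(i+\Theta\bmod n_j)$. For any fixed tables, this process is a factor of the product of an odometer and a Bernoulli shift. It is therefore stationary and ergodic.

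Now fill the tables with independent fair bits, and let $n=n_j$ and $d=\lfloor\delta_jn\rfloor$. Given $\Theta$ and $\xi_1,\ldots,\xi_{j-1}$, exactly $\alpha_jn$ coordinates are independent fair bits and the rest are known. Averaged over the tables, the error of $f_n$ is thus at least $10\sigma^2$.

Given $\xi_1,\ldots,\xi_j$ and $\Theta\bmod n$, only $\alpha_{j+1}n$ fair bits remain. A decoder that knows the tables can form the corresponding posterior mean from the first $\lfloor\delta_j'n\rfloor$ measurements for each of the $n$ residues. It then selects the candidate with the smallest residual on the other measurements. By Lemma \ref{lem:chi} and the union bound, the selection adds $o(1)$ to the error. Averaged over the tables, $\mmse_n(d)\le2\sigma^2$.

Pass to a subsequence of $j$ along which $\delta_j\to\delta$. Put $d_n=\lfloor\delta_jn\rfloor$ for $n=n_j$ in this subsequence, and $d_n=\lfloor\delta n\rfloor$ otherwise. Projecting $f_n$ onto $[0,1]^n$ only lowers its error, so we may assume that the errors are bounded. By the reverse Fatou lemma, for some choice of tables the limit superior in the proposition is at least $6\sigma^2$. $\hfill\Box$

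\section{Conclusions}\label{sec:concl}

We have determined the cost of using Occam's razor in noisy CS. On every signal, MCP has asymptotically at most twice the squared error of any algorithm with a short description, and for most numbers of measurements it has exactly twice the best such error. An average of MCP solutions is as accurate as every such algorithm. For stationary sources, computable universal codes attain the same factors relative to the MMSE, at the price of $o(n)$ measurements that cannot be avoided in general.

These results concern accuracy and not running time. MCP is not computable, and we minimize the objective of Theorem \ref{thm:stat} by exhaustive search. Our bounds also assume that the noise variance is known, and they identify the constant two only when the error exceeds the remainder $\sigma^2\sqrt\theta$. Unknown noise levels, smaller errors and deterministic matrices remain to be studied.

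\end{document}
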